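\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\mathcal A}
\newcommand{\Buc}{\mathcal B}
\newcommand{\Tick}{\mathcal P}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\U}{\mathbin{\mathbf U}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\tm}{\mathsf{time}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Approximate Model Checking of Priced Timed Automata\\ with Any Number of Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
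Model checking priced timed automata against temporal logics with cost constraints is undecidable, and the known decidable cases have a single clock. We prove that the restriction on clocks can be dropped if the bounds in the formula are read up to an arbitrarily small tolerance. The automaton keeps its exact semantics, and runs are infinite. In this setting, model checking is decidable for WCTL, for WMTL with time and one cost, and for their common extension to WCTL$^*$. It is EXPSPACE-complete for the last two logics, and PSPACE-complete for WCTL at each fixed nesting depth. We also prove that no tolerance restores decidability if one path formula may constrain two stopwatch costs, or if the cost may have rates of both signs.
\end{abstract}

Priced timed automata~\cite{ATP01,BFH01} add to timed automata a way of measuring resources: a cost accumulates at a rate that depends on the current location. Since costs observe the system without constraining it, optimal finite and infinite schedules can be computed~\cite{ATP01,BFH01,BBL08}. One would also like to verify requirements such as ``every failure can be repaired within a given budget''. These are written in WCTL and WMTL, the extensions of CTL and LTL whose modalities carry cost constraints.

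Here the results are mostly negative. WCTL model checking is undecidable~\cite{BBR04}, already with three clocks~\cite{BBM06}. Bouyer, Larsen and Markey~\cite{BLM08} proved that it is PSPACE-complete with one clock. They also showed that WMTL over finite runs is decidable, with non-primitive recursive complexity, for one clock and one stopwatch cost. It becomes undecidable with a second clock, a second cost, or general rates. Over infinite runs, time constraints alone make it undecidable~\cite{OW06}.

Undecidability has since led to the study of approximation. The value of a priced timed game can be approximated under a non-Zenoness assumption on the cost~\cite{BJM15} or under a time bound~\cite{VO26}, but not in general~\cite{GO24}. The work closest to ours is that of Fr\"anzle, Shirmohammadi, Swaminathan and Worrell~\cite{FSSW22}, extended to negative rates by Scoones, Shirmohammadi and Worrell~\cite{SSW24}. They decide, up to a tolerance, whether one finite run reaches a target with its total costs within given bounds. A temporal formula imposes infinitely many such constraints along one run, and nests them under negations. General results on approximate verification of hybrid systems do not cover this case, because they bound the horizon~\cite{GAC12} or add noise to the dynamics~\cite{Fra99}. Noise on the clocks changes even the set of reachable locations~\cite{Pur00}.

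In this paper we solve the approximate model-checking problem for priced timed automata with any number of clocks. Only the bounds in the formula are relaxed, and there is no assumption on time horizon, Zenoness or the cost of cycles. On the positive side, the problem is decidable in exponential space for the whole of WCTL$^*$, provided that each path formula constrains only time and one other cost (Theorem~\ref{thm:main}). This covers all of WCTL, and WMTL with one cost. On the negative side, two costs in one path formula, or one cost with rates of both signs, make the problem undecidable for every tolerance (Theorem~\ref{thm:undec}). The questions that close~\cite{BLM08}, on additional clocks and on modalities with several constraints, thus have answers in the approximate setting.

The difficulty is that a run may pay the same tiny offset between two clocks arbitrarily often. Rounding the run to a fixed grid can then change its cost by any amount. We show that a run whose endpoints are slightly moved can be \emph{repaired}, by changing the number of times it takes its cheap cycles. Two costs cannot be repaired in this way, since they share the same number of iterations, and this is enough to simulate a counter machine. Our proofs use time automorphisms~\cite{BL12}, digitization~\cite{HMP92} and corner points~\cite{BBL08}. Describing the cost of a run through a few of its digitizations, and tuning the number of iterations of cycles, are ideas that appear for a single reachability query in~\cite{ACH97,FSSW22}.

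\medskip
The paper is organized as follows. Section~\ref{sec:prelim} defines the model, the logic and the approximate problem. Section~\ref{sec:one} proves decidability and the complexity bounds. Section~\ref{sec:undec} proves the undecidability results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Priced Timed Automata}

Let $X$ be a finite set of clocks. A \emph{guard} is a conjunction of comparisons between clocks and natural numbers. For a valuation $v\colon X\to\R_{\ge0}$, we write $v+t$ for $v$ after a delay $t$, and $v[Y\leftarrow0]$ for $v$ with the clocks of $Y$ reset.

\begin{definition}
A \emph{priced timed automaton} (PTA) $\Aut$ has a finite set $Q$ of locations labeled with atomic propositions, an initial location, clocks $X$, and a finite set $T$ of transitions $(q,g,Y,q')$, where $g$ is a guard and $Y\subseteq X$. It also has finitely many \emph{costs} $\cost\colon Q\cup T\to\N$. A cost is a \emph{stopwatch} if it is $0$ or $1$ on locations and $0$ on transitions. The cost $\tm$ is $1$ on locations and $0$ on transitions.
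\end{definition}

A \emph{state} is a pair $(q,v)$. The initial state $s_0$ has all clocks at $0$. If $e=(q,g,Y,q')$ and $v+t\models g$, there is a \emph{move} from $(q,v)$ to $(q',(v+t)[Y\leftarrow0])$. Its cost is the sum of a \emph{continuous} part $t\cdot\cost(q)$ and a \emph{discrete} part $\cost(e)$. A \emph{run} $\rho$ is an infinite sequence of moves, and its \emph{positions} $0,1,2,\dots$ index the states it visits. We write $\cost(\rho,i,j)$ for the cost accumulated between positions $i$ and $j$. We omit location invariants, which are convex and can be moved into the guards. All numbers are written in binary.

The \emph{$1/N$-regions} are the regions of~\cite{AD94} for the time unit $1/N$. As usual, they do not distinguish clock values above the largest constant. A set of states is \emph{$N$-definable} if it is a union of sets $\{q\}\times R$, with $R$ a $1/N$-region.

\subsection{The Logic WCTL$^*$ and Its Relaxations}

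State formulas $\Phi$ and path formulas $\varphi$ are given by
\[
\Phi::=a\mid\neg\Phi\mid\Phi\vee\Phi\mid\E\varphi,
\qquad
\varphi::=\Phi\mid\neg\varphi\mid\varphi\vee\varphi\mid\varphi\U_C\varphi .
\]
Here $C$ is a possibly empty conjunction of \emph{atoms} $\cost\bowtie c$, with ${\bowtie}\in\{<,\le,\ge,>\}$ and $c\in\mathbb Q$. An equality abbreviates two atoms. We use the usual shorthands, such as $\F_C\varphi=\mathsf{true}\U_C\varphi$ and $\G\varphi=\neg\F\neg\varphi$.

WMTL consists of the formulas $\E\varphi$ with no quantifier in $\varphi$. In WCTL, each quantifier has the form $\E(\Phi\U_C\Psi)$ or $\E\neg(\Phi\U_C\Psi)$, and $C$ mentions one cost.

A formula is \emph{single-cost} if, in each subformula $\E\varphi$, the constraints of $\varphi$ outside nested quantifiers mention only $\tm$ and at most one other cost. Different quantifiers may use different costs. In particular, every WCTL formula is single-cost.

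We interpret formulas with a \emph{slack} $\alpha\in\R$, in the spirit of~\cite{HMP05,FP09}. With slack $\alpha$, an upper bound $c$ is read as $c+\alpha$ and a lower bound $c$ as $c-\alpha$.

\begin{definition}
The relation $\models_\alpha$ treats atomic propositions and disjunction as usual, and evaluates a state formula at a position in the state at that position. Moreover:
\begin{itemize}
\item a negated formula holds with slack $\alpha$ iff the formula fails with slack $-\alpha$;
\item $s\models_\alpha\E\varphi$ iff $\rho,0\models_\alpha\varphi$ for some run $\rho$ from $s$;
\item $\rho,i\models_\alpha\varphi\U_C\psi$ iff there is $j>i$ such that $\rho,j\models_\alpha\psi$, $\rho,l\models_\alpha\varphi$ for all $i<l<j$, and the costs accumulated between $i$ and $j$ satisfy $C$ with slack $\alpha$.
\end{itemize}
We write $\sem\Phi_\alpha$ for the set of states $s$ with $s\models_\alpha\Phi$.
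\end{definition}

Slack $0$ gives the exact, point-based semantics of~\cite{BLM08}. By induction, $\sem\Phi_\alpha\subseteq\sem\Phi_\beta$ whenever $\alpha\le\beta$.

\begin{definition}
The \emph{gap problem} takes a PTA, a formula $\Phi$ and rationals $\alpha<\beta$. The answer must be ``yes'' if $s_0\models_\alpha\Phi$ and ``no'' if $s_0\not\models_\beta\Phi$. Either answer is allowed otherwise.
\end{definition}

With $\beta=0$, a positive answer certifies the exact property. With $\alpha=0$, a negative answer refutes it.

\begin{remark}
Runs may be Zeno. To exclude Zeno runs, add the conjunct $\G\F_{\tm\ge c}\,\mathsf{true}$ to each path formula, with $c>|\alpha|+|\beta|$. To interpret WMTL over finite runs, as in~\cite{BLM08}, add a looping location $\mathsf{sink}$ that can be entered from everywhere. Then require $\F\,\mathsf{sink}$ and replace each $\varphi\U_C\psi$ by $\varphi\U_C(\psi\wedge\neg\mathsf{sink})$.
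\end{remark}

\subsection{Example}

Consider a machine with a location \textsf{Idle} of rate $0$ and a location \textsf{Work} of rate $1$. It goes from \textsf{Idle} to \textsf{Work} when $x=1$, resetting $x$, and returns when $y=1$, resetting $y$. From the state $(\mathsf{Idle},x=g,y=0)$, with $0<g<1$, one round costs $g$ and leads back to the same state.

This state satisfies $\E\F_{\cost=1}\mathsf{Idle}$ exactly when $1/g$ is an integer, a set that is $N$-definable for no $N$. A small change of $g$ can also change the cost of a given long run by a large amount. With slack $\delta\in(0,1)$, however, the formula holds for all $g\le2\delta$, because the number of rounds can be adapted to $g$. The next section shows that such an adaptation is always possible with one cost.

\section{Model Checking with One Cost}\label{sec:one}

Our main result is the following.

\begin{theorem}\label{thm:main}
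The gap problem for single-cost WCTL$^*$ over arbitrary PTA is in EXPSPACE. It is EXPSPACE-hard already for single-cost WMTL. For WCTL formulas with a fixed positive bound on the nesting of quantifiers, it is PSPACE-complete.
\end{theorem}

The proof has three steps:
\begin{enumerate}
\item we solve, up to a tolerance, the problem of finding a run in which some marked edges occur at regular intervals of cost (Sections~\ref{sec:tick}--\ref{sec:corner});
\item we deduce that some $N$-definable set lies between $\sem\Phi_\alpha$ and $\sem\Phi_\beta$ (Section~\ref{sec:formulas});
\item we bound $N$ and the space needed to evaluate this set (Section~\ref{sec:complexity}).
\end{enumerate}

\subsection{Tick Automata}\label{sec:tick}

A \emph{tick automaton} $\Tick$ has a finite set $L$ of locations, a set $X$ of $k\ge1$ clocks, a bound $M\in\N$, and rates $r\colon L\to\{0,\dots,r_{\max}\}$ with $r_{\max}\ge1$. Its edges are tuples $(\ell,R,Y,\ell')$ whose guard $R\subseteq[0,M]^X$ is a $1$-region. An edge may be marked as a \emph{tick}, as \emph{accepting}, or both. States are the elements of $L\times[0,M]^X$, and moves are defined as before, with no discrete cost.

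A \emph{finite run} is a finite sequence of moves, possibly followed by a delay. A \emph{block} is a finite sequence of moves whose last edge is its only tick. A \emph{tail} is an infinite run without ticks. Every infinite run consists either of infinitely many blocks, or of finitely many blocks and a tail. It is \emph{accepting} if it takes accepting edges infinitely often.

Fix a \emph{target} $u$. An infinite run is \emph{$\varepsilon$-regular} if each of its blocks has cost in $[u-\varepsilon,u+\varepsilon]$ and its tail, if any, has cost at most $u+\varepsilon$. Let $W_\varepsilon$ be the set of states that have an accepting $\varepsilon$-regular run.

\begin{proposition}\label{prop:core}
Let $u$ and $1/\varepsilon$ be positive integers, and let
\[
n=\log|L|+k\log(M+k+1)+\log(r_{\max}u/\varepsilon).
\]
There are a computable integer $K$ with $\log K=O(n)$ and a $K$-definable set $W$ such that $W_0\subseteq W\subseteq W_\varepsilon$. Given an oracle for the edges and rates of $\Tick$, membership of a location and a $1/K$-region in $W$ can be decided in space polynomial in $n$.
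\end{proposition}

\subsection{Sufficient Granularity for Blocks and Tails}

We first show that the costs achievable from a state depend, up to a small error, only on its $1/K$-region.

\paragraph{Dates and warps.}
A \emph{dated state} is a location together with a current date $t\in\R$ and a date $t_x\le t$ for each clock $x$. It represents the valuation $x\mapsto t-t_x$. Choosing an initial date turns a run into a \emph{dated run}, in which resetting $x$ sets $t_x$ to the current date. The $1$-region of a dated state is determined by the comparisons between integers and differences of its dates.

A \emph{warp} is a strictly increasing map $h\colon\R\to\R$, not necessarily continuous, with $h(t+1)=h(t)+1$. Warps preserve those comparisons. Applying a warp to all dates of a run $\rho$ therefore gives a run $h(\rho)$ with the same edges.

A \emph{$K$-warp} is a warp with $h(t+1/K)=h(t)+1/K$. It preserves $1/K$-regions, and $h(b)-h(a)$ differs from $b-a$ by at most $1/K$. If two states have the same location and $1/K$-region, then some Lipschitz $K$-warp maps a dated version of the first to a dated version of the second. To see this, match the corresponding dates and their translates by multiples of $1/K$, and interpolate linearly.

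The \emph{phase} of a date is its class in the circle $\R/\Z$. Suppose that a finite dated run $\rho$ spends the intervals $[t_i,t_{i+1})$ in the locations $\ell_i$. For a phase $\theta$ and a probability measure $\nu$ on the circle, put
\[
n_\rho(\theta)=\sum_i r(\ell_i)\cdot\#\bigl((\theta+\Z)\cap[t_i,t_{i+1})\bigr),
\qquad
\cost_\nu(\rho)=\int n_\rho\,d\nu .
\]
For the uniform measure, this is the cost of $\rho$. If $\nu$ gives positive mass to every arc, extend it periodically to $\R$. The equation $g(b)-g(a)=\nu([a,b))$ then defines a warp $g$, up to an additive constant, and
\begin{equation}\label{eq:measure}
\cost(g(\rho))=\cost_\nu(\rho).
\end{equation}

\paragraph{A finite graph for atomic measures.}
Let $F$ be a nonempty set of at most $6k+6$ phases. For each $\theta\in F$, add to $\Tick$ a \emph{probe}: a clock with value $(t-\theta)\bmod1$ at date $t$, which returns to $0$ by itself and which no edge tests or resets. Let $\Gamma_F$ be the region graph of this extension. Its arcs are the immediate time-successor arcs and the arcs labeled by edges of $\Tick$.

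By the usual properties of regions~\cite{AD94}, each finite dated run projects to a path of $\Gamma_F$. Conversely, each path can be followed from every dated state in its first vertex. The numbers of vertices and arcs are both bounded by a computable number
\[
V=|L|^2(M+k+1)^{O(k)}
\]
that does not depend on $F$.

Let $\mu$ be a probability measure supported in $F$. Give weight $r(\ell)\mu(\{\theta\})$ to each time-successor arc that leaves a vertex with location $\ell$ and with probe $\theta$ equal to $0$. Give weight $0$ to all other arcs. Then $\cost_\mu(\rho)$ is the weight of the projection of $\rho$.

The repair of runs rests on the following pumping lemma.

\begin{lemma}\label{lem:pump}
Let $0<\delta\le1\le c$. Consider a directed multigraph with at most $V$ vertices and at most $V$ arcs. Let $w$ and $w'$ be nonnegative weights that vanish on the same arcs and differ on each arc by at most $\eta=\delta^2/(12cV^2)$. For each path $\pi$ with $w(\pi)\le c$, there is a path $\pi'$ with the same endpoints and the same set of arcs such that $|w'(\pi')-w(\pi)|\le\delta$.
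\end{lemma}

\begin{proof}
Mark one occurrence of each arc of $\pi$. Remove simple cycles from the unmarked stretches until each of them is a simple path. The resulting path $\pi_0$ has length at most $2V^2$ and uses every arc of $\pi$. Any number of copies of any removed cycle can thus be inserted into it.

Call a removed cycle \emph{heavy} if its $w$-weight exceeds $\delta/4$, and \emph{light} otherwise. Counted with multiplicity, there are at most $4c/\delta$ heavy cycles. Inserting them all gives a path $\pi_1$ of length at most $2V^2+4cV/\delta\le6cV^2/\delta$. Hence $|w'(\pi_1)-w(\pi_1)|\le\delta/2$.

The deficit $D=w(\pi)-w(\pi_1)$ is the total weight of the light cycles. If $D=0$, take $\pi'=\pi_1$. Otherwise some light cycle $\sigma$ has $w(\sigma)>0$, and so
\[
0<w'(\sigma)\le\delta/4+V\eta\le\delta/2 .
\]
Inserting $\lfloor D/w'(\sigma)\rfloor$ copies of $\sigma$ into $\pi_1$ makes up the deficit to within $\delta/2$.
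\end{proof}

\begin{lemma}\label{lem:transfer}
Let $0<\delta\le1\le c$ and $K\ge48\,r_{\max}cV^2/\delta^2$. Let $\rho$ be a finite dated run from $s$ to $s'$ of cost at most $c$, and let $h$ be a $K$-warp. There is a finite run from the state represented by $h(s)$ to the state represented by $h(s')$ that uses the same set of edges as $\rho$ and whose cost is within $\delta$ of $\cost(\rho)$.
\end{lemma}

\begin{proof}
The phases of the dates of $s$ and $s'$ cut the circle into at most $2k+2$ half-open arcs $I_j=[a_j,b_j)$. Put $l_j=b_j-a_j$ and $l'_j=h(b_j)-h(a_j)$. These numbers are positive, each family sums to $1$, and $|l_j-l'_j|\le1/K$.

The function $n_\rho$ takes finitely many values. Choose two phases of $I_j$ at which it attains its minimum and its maximum on $I_j$. Its average over $I_j$ lies between these two values. It therefore equals $\int n_\rho\,d\mu_j$ for some probability measure $\mu_j$ supported on the two phases. Put
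\[
\mu=\sum_j l_j\mu_j,\qquad\mu'=\sum_j l'_j\mu_j .
\]
Then $\cost_\mu(\rho)=\cost(\rho)$.

Let $F$ consist of the chosen phases and the endpoints of the $I_j$. The weights that $\mu$ and $\mu'$ define on $\Gamma_F$ vanish on the same arcs and differ by at most $r_{\max}/K$. Apply Lemma~\ref{lem:pump}, with precision $\delta/2$, to the projection of $\rho$, and follow the resulting path from $s$. We obtain a dated run $\rho'$ with the same set of edges as $\rho$ and with
\[
|\cost_{\mu'}(\rho')-\cost(\rho)|\le\delta/2 .
\]
This run ends in the same vertex of $\Gamma_F$ as $\rho$. Every date of $s'$ has its phase in $F$, so this vertex determines the current phase and the exact value of every clock. Thus $\rho'$ ends in an integer translate of $s'$.

Let $\lambda$ be the probability measure with constant density $l'_j/l_j$ on each $I_j$, and let $\nu=(1-\zeta)\mu'+\zeta\lambda$. Choose $\zeta>0$ so small that $\cost_\nu(\rho')$ is within $\delta/2$ of $\cost_{\mu'}(\rho')$. Let $g$ be the warp defined by $\nu$ that agrees with $h$ at the current date of $s$. Since $\nu(I_j)=l'_j$, the two warps agree at every date whose phase is an endpoint of some $I_j$. So $g(\rho')$ leads from $h(s)$ to an integer translate of $h(s')$. By~\eqref{eq:measure}, its cost is as required.
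\end{proof}

\begin{corollary}\label{cor:transfer}
Let $c$, $\delta$ and $K$ be as in Lemma~\ref{lem:transfer}. Let $s$ and $\tilde s$ be states with the same location and $1/K$-region.
\begin{enumerate}
\item If $s$ has a block of cost $\kappa\le c$, then $\tilde s$ has a block with cost within $\delta$ of $\kappa$. The two blocks use the same set of edges and end in the same location and $1/K$-region.
\item If $s$ has an accepting tail of cost $\kappa\le c$, then $\tilde s$ has an accepting tail of cost at most $\kappa+2\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $h$ be a Lipschitz $K$-warp mapping $s$ to $\tilde s$. For~(1), apply Lemma~\ref{lem:transfer} to the block up to the instant just before its tick. The new run contains no tick and ends in the same $1/K$-region, so the same tick can then be taken.

For~(2), the cost of the suffixes of the tail tends to $0$. Since $h$ is Lipschitz, we can split the tail as $\rho_1\rho_2$ with $\rho_1$ finite and $\cost(h(\rho_2))\le\delta$. Apply Lemma~\ref{lem:transfer} to $\rho_1$ and continue with $h(\rho_2)$.
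\end{proof}

\subsection{Deciding the Existence of Blocks and Tails}\label{sec:corner}

It remains to test whether \emph{some} state of a $1/K$-region has a suitable block or tail. The closure of a $1/K$-region $R\subseteq[0,M]^X$ is a simplex with at most $k+1$ vertices, the \emph{corners} of $R$. They are exactly the points of the closure whose coordinates are multiples of $1/K$. The region itself consists of the convex combinations that give positive weight to every corner.

An \emph{itinerary} is a finite or infinite sequence
\[
(\ell_0,R_0),\ (e_1,R_1),\ (e_2,R_2),\ \dots
\]
where $e_1e_2\cdots$ is a path of $\Tick$ from $\ell_0$, each $R_i$ is a $1/K$-region, and $R_i$ is contained in the guard of $e_i$ for $i\ge1$. Let $\ell_i$ and $Y_i$ be the target and the reset set of $e_i$, and let $Y_0=\emptyset$.

A \emph{solution} consists of points $v_i$ in the closure of $R_i$ and delays $d_i\ge0$ with
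\[
v_{i+1}=v_i[Y_i\leftarrow0]+d_i .
\]
Its cost is $\sum_i r(\ell_i)d_i$. The runs that follow the itinerary are the solutions with $v_i\in R_i$ for all $i$. A \emph{corner path} is a solution in which every $v_i$ is a corner. In that case we call $v_{i+1}$ a \emph{successor} of $v_i$, and $v_i$ a \emph{predecessor} of $v_{i+1}$, and we use these words for any two corners related by the displayed equation.

An itinerary is \emph{admissible} if, for any two consecutive regions, each corner of the first has a successor and each corner of the second has a predecessor. Every corner then lies on a corner path. We distinguish two kinds of admissible itineraries:
\begin{itemize}
\item a finite one is \emph{balanced} if it has a corner path of cost at most $u$ and a corner path of cost at least $u$;
\item an infinite one is \emph{thrifty} if it has a corner path of cost at most $u$, and each corner of each $R_i$ lies on a corner path of finite cost.
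\end{itemize}

\begin{lemma}\label{lem:corner}
\begin{enumerate}
\item A finite itinerary followed by a run of cost $u$ is balanced. A balanced itinerary is followed by runs of cost arbitrarily close to $u$.
\item An infinite itinerary followed by a run of cost at most $u$ is thrifty. For every $\zeta>0$, a thrifty itinerary is followed by a run of cost at most $u+\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a dated run following the itinerary. For $\theta\in[0,1)$, apply the map $t\mapsto\lceil Kt-\theta\rceil/K$ to all its dates. This map is nondecreasing and commutes with translation by $1/K$, so the result is a corner path $\rho_\theta$. Since $\int_0^1\lceil a-\theta\rceil\,d\theta=a$, the valuations and delays of $\rho$ are the averages of those of the $\rho_\theta$. This has two consequences:
\begin{itemize}
\item $\cost(\rho)=\int_0^1\cost(\rho_\theta)\,d\theta$, by monotone convergence in the infinite case;
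\item each corner of each $R_i$ is visited by $\rho_\theta$ for a set of $\theta$ of positive measure.
\end{itemize}
The first half of~(1) follows. So does the first half of~(2), because $\cost(\rho_\theta)$ is finite for almost every $\theta$ when $\cost(\rho)$ is finite.

Conversely, a countable convex combination of corner paths is a solution, and its cost is the same combination of their costs. It is a run if every corner of every $R_i$ gets positive weight.

For a balanced itinerary, some combination of two corner paths has cost exactly $u$. Mix it with a small multiple of the average of all the finitely many corner paths.

For a thrifty itinerary, let $\pi_0$ have cost at most $u$, and let $\pi_1,\pi_2,\dots$ be corner paths of finite cost that together visit all corners at all positions. Assuming $\zeta<1$, give $\pi_j$ the weight $\zeta2^{-j}/(1+\cost(\pi_j))$ for $j\ge1$, and give the remaining weight to $\pi_0$. The result is a run of cost at most $u+\zeta$.
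\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $K$ be the least integer allowed by Lemma~\ref{lem:transfer} for $c=u+1$ and $\delta=\varepsilon/3$. Then $\log K=O(n)$.

We define a finite graph whose vertices are pairs of a location and a $1/K$-region. Each balanced itinerary whose last edge $e_m$ is its only tick gives an arc from $(\ell_0,R_0)$ to $(\ell_m,R_m[Y_m\leftarrow0])$. This arc is accepting if the itinerary contains an accepting edge. A vertex is \emph{final} if it starts a thrifty itinerary with no tick and infinitely many accepting edges. Let $W$ be the union of the vertices from which there is a path to a final vertex, or an infinite path with infinitely many accepting arcs.

\emph{Correctness.} By Lemma~\ref{lem:corner}, the blocks of an accepting $0$-regular run give arcs, and its tail, if any, starts in a final vertex. Hence $W_0\subseteq W$.

Conversely, Lemma~\ref{lem:corner} realizes each arc by a block from some state of its source, with cost within $\delta$ of $u$. By Corollary~\ref{cor:transfer}, the arc is realized from \emph{every} state of its source, with cost within $2\delta$ of $u$. If the arc is accepting, this block contains an accepting edge. In the same way, every state of a final vertex has an accepting tail of cost at most $u+3\delta$. We can thus follow any path of the graph block by block, from any state of its first vertex. Hence $W\subseteq W_\varepsilon$.

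\emph{Space.} A location, a $1/K$-region, a set of its corners and a multiple of $1/K$ in $[0,u+1]$ can be stored in space polynomial in $n$. To test an arc, guess the itinerary step by step. Admissibility is checked on consecutive regions. The two corner paths are guessed along the way, with their costs capped at $u+1$.

For final vertices, note that a corner path has finite cost iff all but finitely many of its steps cost nothing. An admissible itinerary is therefore thrifty iff there are sets $Z_i$ of corners of $R_i$ such that:
\begin{enumerate}
\item[(a)] each element of $Z_i$ has a successor in $Z_{i+1}$ at cost $0$;
\item[(b)] some sequence of successors from a corner of $R_0$ reaches some $Z_j$ at cost at most $u$;
\item[(c)] for infinitely many $i$, each corner of $R_i$ has a sequence of successors reaching some $Z_j$ with $j\ge i$.
\end{enumerate}
For the direct implication, take for $Z_i$ the corners that start an infinite sequence of successors of cost $0$. For the converse, admissibility lets us extend any corner backwards to position $0$ and forwards to a position given by~(c).

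The sets $Z_i$ can be guessed on the fly, and (a) and (b) are checked directly. For~(c), put a token on each corner and move the tokens to guessed successors. Delete a token when it lies in the current $Z_i$, start again when no token is left, and require infinitely many restarts. Finality is thus a nonemptiness question for a generalized B\"uchi automaton whose states have size polynomial in $n$.

Membership in $W$ is a further question of the same kind. All these tests run in nondeterministic space polynomial in $n$, and Savitch's theorem concludes the proof.
\end{proof}

\subsection{Sufficient Granularity for WCTL$^*$}\label{sec:formulas}

\begin{proposition}\label{prop:sandwich}
Let $\Aut$ be a PTA, $\Phi$ a single-cost state formula and $\alpha<\beta$ rationals. One can compute an integer $N$ and an $N$-definable set $S$ such that $\sem\Phi_\alpha\subseteq S\subseteq\sem\Phi_\beta$.
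\end{proposition}

\begin{proof}
We use structural induction. Atomic propositions and disjunctions are immediate. For $\neg\Phi$, take the complement of the set obtained for $\Phi$ with the slacks $-\beta<-\alpha$. Now let $\Phi=\E\varphi$, and let $\cost$ be the cost other than $\tm$ that $\varphi$ constrains, or the zero cost if there is none.

\medskip\noindent\textbf{Removing state subformulas.}
Apply the induction hypothesis to each occurrence $\Phi_j$ of a maximal state subformula of $\varphi$. Use the slacks $(\alpha,\beta)$ if it lies under an even number of negations, and $(-\beta,-\alpha)$ otherwise. This gives an $N_j$-definable set $S_j$. Let $\psi$ be $\varphi$ with each $\Phi_j$ replaced by a fresh proposition that holds exactly in $S_j$. By monotonicity, for every run $\rho$,
\begin{equation}\label{eq:sub}
\rho,0\models_\alpha\varphi\ \Rightarrow\ \rho,0\models_\alpha\psi,
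\qquad
\rho,0\models_\beta\psi\ \Rightarrow\ \rho,0\models_\beta\varphi .
\end{equation}

\medskip\noindent\textbf{Measuring with ticks.}
Put $\gamma=(\alpha+\beta)/2$ and $\Delta=(\beta-\alpha)/2$. Let $B$ be a positive integer with $B\ge|c|+|\alpha|+|\beta|$ for every constant $c$ of $\psi$. Define
\[
m=\lceil2/\Delta\rceil,\qquad u=1/m,\qquad p_0=(B+2)m,\qquad\varepsilon=u/(p_0+1).
\]

A \emph{marking} of a run inserts two kinds of marks, cutting delays where necessary, with finitely many marks in each move. A \emph{time tick} is inserted every $u$ time units. \emph{Cost ticks} may be inserted anywhere. The marking is \emph{$\varepsilon$-regular} if the cost ticks cut the run into blocks and a possible tail whose \emph{continuous} costs satisfy the conditions of Section~\ref{sec:tick}. Every run has a $0$-regular marking: insert a cost tick when the continuous cost first reaches each positive multiple of $u$.

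Between two positions, define the \emph{digital time} as $u$ times the number of time ticks. Define the \emph{digital cost} as $u$ times the number of cost ticks, plus the discrete costs. We write $\hat\rho$ for the marked run when formulas are evaluated with these digital values.

The digital time is within $u\le\Delta$ of the true time. Suppose that the marking is $\varepsilon$-regular, and consider a stretch with $p$ cost ticks and continuous cost $\kappa$. It contains at least $p-1$ whole blocks and is covered by $p+1$ blocks or tails. Hence
\[
(p-1)(u-\varepsilon)\le\kappa\le(p+1)(u+\varepsilon).
\]
If $p\le p_0$, then $|\kappa-pu|\le u+(p+1)\varepsilon\le2u\le\Delta$. If $p>p_0$, then $pu>B$ and $\kappa\ge p_0(u-\varepsilon)>B$. So the true and digital costs either differ by at most $\Delta$ or both exceed $B$.

Let $\sigma\in\{\alpha,\gamma,-\beta,-\gamma\}$. We have shown that if one of $\rho$ and $\hat\rho$ satisfies an atom between two positions with slack $\sigma$, then the other does with slack $\sigma+\Delta$. This extends by induction to all subformulas of $\psi$ at all positions. For negation, use the contrapositive and the fact that the four slacks are permuted by $\sigma\mapsto-\sigma-\Delta$. In particular,
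\begin{equation}\label{eq:digital}
\rho,0\models_\alpha\psi\ \Rightarrow\ \hat\rho,0\models_\gamma\psi\ \Rightarrow\ \rho,0\models_\beta\psi .
\end{equation}

\medskip\noindent\textbf{An automaton for the formula.}
Encode $\hat\rho$ as a word with one letter for each tick and one \emph{action letter} for each position. An action letter gives the discrete cost just paid and the fresh propositions that hold.

The condition $\hat\rho,0\models_\gamma\psi$ is checked by the usual alternating B\"uchi automaton for LTL, with counters. Apart from an initial state, a state consists of an until subformula or its negation, and of the digital time and cost elapsed since this obligation was created. Both counters are multiples of $u$, capped at $B+1$. Ticks and discrete costs increase them. At an action letter, an until obligation either is met or requires its left argument and persists. Negated untils are treated dually and are the accepting states.

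There are $O(|\psi|(Bm)^2)$ states. By~\cite{MH84}, there is an equivalent nondeterministic B\"uchi automaton whose states are pairs of sets of such states. Let $\Buc$ be its intersection with the condition that there are infinitely many action letters.

\medskip\noindent\textbf{The product.}
Let $M$ be the largest constant of $\Aut$, and let $N'=m\prod_jN_j$. We build $\Tick$ with the clocks of $\Aut$ and a new clock $z$. Its locations are triples $(q,b,O)$, where $b$ is a state of $\Buc$ and $O\subseteq X$ lists clocks that are to be read as exceeding $M$. The rate of $(q,b,O)$ is $\cost(q)$. There are four kinds of edges:
\begin{itemize}
\item a transition of $\Aut$, on which $\Buc$ reads the corresponding action letter and the reset clocks leave $O$;
\item a time tick, guarded by $z=u$, which resets $z$ and is read by $\Buc$;
\item a cost tick, which is read by $\Buc$; these edges are the ticks of $\Tick$;
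\item an overflow edge, guarded by $x=M+1$, which resets $x$, adds it to $O$ and leaves $\Buc$ unchanged.
\end{itemize}
All guards are intersected with $z\le u$ and with $x\le M+1$ for every $x\in X$, and are then split into $1/N'$-regions. Such a region and the set $O$ determine whether a transition is enabled and which action letter it produces. An edge is accepting if $\Buc$ reads a letter on it and enters an accepting state. The accepting runs of $\Tick$ then correspond to the marked runs of $\Aut$ that $\Buc$ accepts.

After time is multiplied by $N'$, this is a tick automaton. Apply Proposition~\ref{prop:core} with target $N'u$ and precision $\varepsilon$, and return to the original time unit. We obtain an $N$-definable set $W$, with $N=N'K$. It contains every state with an accepting $0$-regular run, and each of its states has an accepting $\varepsilon$-regular run.

A state $(q,v)$ of $\Aut$ gives states of $\Tick$ as follows. Set $z$ to $0$, set the clocks above $M$ to $0$ and put them in $O$, and let $b$ be any state that $\Buc$ can reach by reading the letter of position $0$. Let $S$ be the set of $(q,v)$ for which one of these states is in $W$. Then $S$ is $N$-definable.

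If $(q,v)\models_\alpha\E\varphi$, take a $0$-regular marking of a witness. By~\eqref{eq:sub} and~\eqref{eq:digital}, $\Buc$ accepts it, so $(q,v)\in S$. If $(q,v)\in S$, then $\Buc$ accepts an $\varepsilon$-regular marking of some run from $(q,v)$. By~\eqref{eq:digital} and~\eqref{eq:sub}, this run witnesses $(q,v)\models_\beta\E\varphi$.
\end{proof}

\subsection{Algorithms and Complexity}\label{sec:complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm answers ``yes'' iff $s_0$ belongs to the set $S$ of Proposition~\ref{prop:sandwich}. It never stores $S$ or $\Tick$. Whenever Proposition~\ref{prop:core} queries an edge of $\Tick$, the algorithm checks a transition of $\Buc$ and calls itself on the subformulas $\Phi_j$.

Let $s$ be the size of the input. The only slacks that occur in the recursion are $(\alpha,\beta)$ and $(-\beta,-\alpha)$. So $B$, $m$ and $1/\varepsilon$ have polynomially many bits at every level. Let $\tau$ bound the number of bits in a state of any automaton $\Buc$. Then $\tau\le2^{\mathrm{poly}(s)}$. The parameter $n$ of Proposition~\ref{prop:core}, and with it $\log N$, is at most
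\[
\mathrm{poly}(s)\cdot\bigl(\tau+1+\max_j\log N_j\bigr).
\]
If quantifiers are nested to depth $d\le s$, all these quantities are therefore at most $\mathrm{poly}(s)^{d+1}(\tau+1)$. Each level of the recursion uses space polynomial in this bound, and there are at most $s$ levels. This gives the EXPSPACE bound.

For WCTL, $\psi$ is a single until between propositions, or the negation of one. The automaton $\Buc$ then needs only one pair of counters, so $\tau$ is polynomial. For fixed $d$, the algorithm runs in polynomial space.

PSPACE-hardness is inherited from reachability in timed automata~\cite{AD94}. For EXPSPACE-hardness, take a one-clock automaton that moves exactly once per time unit and generates all words over a given alphabet. For all slacks in $[-1/4,1/4]$, the modality $\F_{c-1/2\le\tm\le c+1/2}$ means ``exactly $c$ positions later''. Satisfiability of LTL with these modalities, with $c$ in binary, is EXPSPACE-hard~\cite{AH93}: they let a formula compare successive configurations of an exponential-space Turing machine.
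\end{proof}

The theorem has two further consequences. Define the \emph{margin} of $\Phi$ as $\inf\{\alpha\mid s_0\models_\alpha\Phi\}\in\R\cup\{\pm\infty\}$.

\begin{corollary}
For single-cost formulas, a finite margin can be computed to any precision. Moreover, there is a procedure for \emph{exact} model checking that is never wrong and terminates whenever the margin is not $0$.
\end{corollary}

\begin{proof}
A positive answer for $(\alpha,\beta)$ shows that the margin is at most $\beta$, and a negative one that it is at least $\alpha$. Querying larger and larger intervals eventually bounds a finite margin, and further queries narrow it down.

For the second claim, run the algorithm on $(-2\delta,-\delta)$ and on $(\delta,2\delta)$, for $\delta=1,1/2,1/4,\dots$. A positive answer to the first query proves $\Phi$, and a negative answer to the second refutes it. One of these eventually happens if the margin is not $0$.
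\end{proof}

Reachability is undecidable for timed automata extended with one stopwatch that can be tested and reset~\cite{HKPV98}. This undecidability depends on exact tests of that one variable.

\begin{corollary}\label{cor:stopwatch}
Consider timed automata with one additional variable $y$, which has a rate in $\N$ in each location and can be reset and compared with constants. Given $\delta>0$, one can distinguish in exponential space between two cases: a target is reachable, or it remains unreachable when the guards on $y$ alone are relaxed by $\delta$.
\end{corollary}

\begin{proof}
Treat $y$ as a cost, remove its guards, and make the target absorbing. Record the last transition in the location. The proposition $\mathsf{reset}$ says that this transition resets $y$, and $\mathsf{test}_g$ says that its guard contains the atom $g$ on $y$. Let $\bar g$ be the complementary atom, and put
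\[
\chi=\bigwedge_g\neg(\neg\mathsf{reset}\U_{\bar g}\mathsf{test}_g).
\]
Apply Theorem~\ref{thm:main} to $\E(\F\,\mathsf{target}\wedge\chi\wedge\G(\mathsf{reset}\Rightarrow\chi))$ with the slacks $(0,\delta)$.
\end{proof}

\section{Undecidability Results}\label{sec:undec}

We now show that Theorem~\ref{thm:main} fails if either the single-cost assumption or the nonnegativity of rates is dropped.

\begin{theorem}\label{thm:undec}
Fix any rational $\beta>0$. The gap problem with slacks $(0,\beta)$ is undecidable for automata with eleven clocks and a fixed formula, in each of the following cases:
\begin{enumerate}
\item WMTL with two stopwatch costs;
\item WCTL extended with modalities that constrain two stopwatch costs;
\item WCTL with one cost whose rates lie in $\{-1,0,1\}$.
\end{enumerate}
\end{theorem}

In the robust undecidability results of~\cite{HR00}, the margin of a halting computation may be arbitrarily small. Here the margin is fixed in advance, and it can be as large as we wish. We use labels $\mathsf{start}$, $\mathsf{end}$ and $\mathsf{halt}$, and call \emph{bracket} the part of a run from a visit to $\mathsf{start}$ to the next visit to $\mathsf{end}$.

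\begin{proposition}\label{prop:reduction}
Given a deterministic two-counter machine $\mathcal M$ and an integer $\Lambda\ge2$, one can build a PTA with eleven clocks and two stopwatch costs such that, for every integer $c\ge1$:
\begin{itemize}
\item if $\mathcal M$ halts, some run reaches $\mathsf{halt}$ with both costs equal to $c$ on each bracket;
\item if $\mathcal M$ does not halt, no run reaches $\mathsf{halt}$ with both costs in $[c/\Lambda,c\Lambda]$ on each bracket.
\end{itemize}
\end{proposition}

The reduction repeats a small payment many times, as in~\cite{FSSW22}, to compare two tiny lengths up to a constant factor. We turn these comparisons into approximate multiplications. A counter is encoded as a power of a guessed base, which is verified to be large enough to absorb all errors. A large guessed quantity plays a similar role for bilinear systems in~\cite{SSW24}.

\begin{proof}
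Call a run \emph{exact} if both costs equal $c$ on each bracket, and \emph{tolerable} if both lie in $[c/\Lambda,c\Lambda]$. Put $\Theta=\Lambda^2$, and write $x\approx_jy$ when $\Theta^{-j}\le x/y\le\Theta^j$. We may assume that $\mathcal M$ executes at least one instruction.

\paragraph{Marks.}
We use the wrapping technique of~\cite{HKPV98}. Every transition requires all clocks to be at most $1$. Except where stated, every location has both rates $0$ and has, for each clock, a loop that resets it when it equals $1$. These loops preserve the phase in $[0,1)$ of the last reset of each clock. We call this phase a \emph{mark}, and write $x_p$ for the clock that holds the mark $p$. One mark $o=0$ is never changed. The following operations are available.
\begin{itemize}
\item \emph{Guess $p$}: reset $x_p$ at an arbitrary instant.
\item \emph{Test $p<q$ or $p=q$}: wait until $x_o=0$ and all clocks are below $1$. Then $x_p=(1-p)\bmod1$, so the test is a Boolean combination of guards, including diagonal ones. Diagonal guards can be removed by splitting locations~\cite{BPDG98}. An assignment $p:=q$ is a guess followed by a test.
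\item \emph{Pay the length $q-p$ to cost $i$}: test $p<q$, wait until $x_p=0$, and enter a location where cost $i$ has rate $1$ and $x_q$ has no loop. Leave it when $x_q=1$, resetting $x_q$. This takes exactly $q-p$ time units and changes no mark.
\end{itemize}
A single mark $p$ also denotes the length $p-o$. A failed test prevents the run from advancing.

\paragraph{Module for comparison.}
For lengths $g,g'$ and a positive integer $j$, the module $\mathrm{Cmp}(j\cdot g,g')$ is one bracket containing a loop that may be taken any positive number of times. Each iteration pays $g$ to the first cost $j$ times and pays $g'$ to the second cost once. After $n$ iterations, the costs are $njg$ and $ng'$. Hence:
\begin{itemize}
\item on a tolerable run, $jg\approx_1g'$;
\item if $jg=g'$ is the inverse of an integer, the module can be crossed exactly.
\end{itemize}

\paragraph{Module for proportion.}
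For marks $f,g,f',g'$, the module $\mathrm{Prop}(f,g,f',g')$ uses four auxiliary marks $p,q,p',q'$. It sets $p:=o$ and $p':=o$, and repeats the following at least once:
\[
\text{guess }q>p\text{ and }q'>p';\quad
\mathrm{Cmp}(q-p,g);\quad\mathrm{Cmp}(q'-p',g');\quad
p:=q;\quad p':=q'.
\]
It may exit when $p=f$ and $p'=f'$. If a tolerable run exits after $n$ rounds, adding up the steps gives $f\approx_1ng$ and $f'\approx_1ng'$. Hence:
\begin{itemize}
\item on a tolerable run, $f/g\approx_2f'/g'$;
\item if $f/g=f'/g'$ is a positive integer and $g,g'$ are inverses of integers, the module can be crossed exactly.
\end{itemize}

\paragraph{Global reduction.}
We use six more marks $a,b,d,z_1,z_2,y$, for a total of eleven. The automaton first guesses $a$ and $b$, which never change afterwards, and sets $d$, $z_1$ and $z_2$ to $a$. Put $H=a/b$. A value $\kappa$ of counter $i$ is represented by $z_i\approx aH^{-\kappa}$. The instructions are simulated as follows:
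\begin{itemize}
\item \emph{increment}: guess $y$; $\mathrm{Prop}(a,b,z_i,y)$; $z_i:=y$;
\item \emph{zero branch of a test}: test $z_i=a$;
\item \emph{nonzero branch, with decrement}: test $z_i\le b$; guess $y$; $\mathrm{Prop}(a,b,y,z_i)$; $z_i:=y$.
\end{itemize}
After each instruction, the automaton executes
\[
\text{guess }y;\quad\mathrm{Cmp}(\Theta^4\cdot y,d);\quad d:=y .
\]
When the halting instruction is reached, it tests $d=b$ and enters $\mathsf{halt}$, where it stays forever.

Suppose that $\mathcal M$ halts after $T$ instructions. Choose $a=1/2$ and $H=\Theta^{4T}$. After $t$ instructions, let $d=a\Theta^{-4t}$ and $z_i=aH^{-\kappa_i}$, where $\kappa_i$ is the value of counter $i$. All these numbers are inverses of integers and all the required ratios are exact. Every test succeeds and every module can be crossed exactly, so an exact run reaches $\mathsf{halt}$.

Conversely, suppose that a tolerable run reaches $\mathsf{halt}$ after simulating $T\ge1$ instructions. Each instruction divides $d$ by at least $\Theta^3$ and leaves it positive. The final test therefore gives
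\[
H\ge\Theta^{3T}>\Theta^{2T}.
\]
We show by induction on $t\le T$ that the first $t$ simulated instructions are those of the computation of $\mathcal M$, and that after them
\[
z_i\approx_{2t}aH^{-\kappa_i}\qquad(i=1,2).
\]
This holds for $t=0$. An increment divides $z_i$ by $H$ and a decrement multiplies it by $H$, in both cases up to a factor $\Theta^2$. It remains to check that tests take the correct branch. If $\kappa_i\ge1$, then $z_i\le a\Theta^{2T}/H<a$, so the zero branch is blocked. If $\kappa_i=0$, then $z_i\ge a\Theta^{-2T}>a/H=b$, so the nonzero branch is blocked. This completes the induction, and $\mathcal M$ halts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
We reduce from the halting problem for two-counter machines~\cite{Min67}. Take $\Lambda=2$ and $c=\lceil2\beta\rceil$, so that $[c-\beta,c+\beta]\subseteq[c/2,2c]$. For~(1), apply Proposition~\ref{prop:reduction} with the formula
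\[
\E\Bigl(\F\,\mathsf{halt}\wedge\G\bigl(\mathsf{start}\Rightarrow\textstyle\bigwedge_{i=1,2}(\neg\mathsf{end}\U_{\cost_i=c}\mathsf{end})\bigr)\Bigr).
\]
It holds with slack $0$ if $\mathcal M$ halts, and fails with slack $\beta$ otherwise.

For~(2), use the formula
\[
\E\bigl((\mathsf{start}\Rightarrow\E(\neg\mathsf{end}\U_C\mathsf{end}))\U\mathsf{halt}\bigr),
\]
where $C$ is $\cost_1=c\wedge\cost_2=c$. A bracket changes no mark. The inner quantifier thus certifies the same comparison as before, whatever number of iterations the outer run chooses. Inner witnesses can be extended to infinite runs by the wrapping loops.

For~(3), use the same formula with $C$ equal to $\cost\ge c$. Replace $\mathrm{Cmp}(j\cdot g,g')$ by two successive brackets. Using the rates $1$ and $-1$, each iteration of the first adds $2jg-g'$ to the cost, and each iteration of the second adds $2g'-jg$. If both brackets can reach a cost of at least $c-\beta>0$, then $1/2<jg/g'<2$, so $jg\approx_1g'$. If $jg=g'=1/n$, both reach cost $c$ in $cn$ iterations. These are the only two properties of the module that the reduction uses.
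\end{proof}

\begin{remark}
Corollary~\ref{cor:stopwatch} fails with two stopwatches. It suffices to reset both at the beginning of each bracket and to test that both equal $c$ at its end.
\end{remark}

\section{Conclusion}

We have shown that priced timed automata with any number of clocks can be model-checked against WCTL, single-cost WMTL and single-cost WCTL$^*$, up to any tolerance on the bounds of the formula. The last two problems are EXPSPACE-complete, like model checking MTL over discrete time. The main tool is a granularity at which finite and infinite runs can be repaired when their starting point moves. We have also shown that a second cost in a path formula, or a negative rate, makes the problem undecidable for every tolerance.

Two questions remain. For WCTL with unbounded nesting, we place the gap problem only between PSPACE and EXPSPACE. We also made no attempt to minimize the number of clocks in Section~\ref{sec:undec}, and we do not know how many are needed for undecidability with two costs.

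\end{document}
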